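\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pf}[1][]{\par\smallskip\noindent\textbf{Proof#1}: }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\title{On the local oscillations of self-similar processes with\\ stationary increments in higher order Wiener chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $H$-self-similar processes with stationary increments given by multiple Wiener-It\^o integrals of any order, with an arbitrary kernel. We bound their small ball probabilities by $C\exp(-c\varepsilon^{-1/H})$, and we obtain their exact modulus of continuity and two lower bounds on their oscillations which hold at all points simultaneously. In particular, their pointwise H\"older exponent is $H$ everywhere. Our bounds are attained by the Hermite processes of all orders and by the processes studied by Arras, which we show to have slow points. We also construct a process in the class which has no slow point and has much smaller small ball probabilities.
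\end{abstract}

\section{Introduction and background}

A process $X$ is $H$-self-similar with stationary increments (SSSI) when $\{X_{a+ct}-X_a\}_{t\ge0}$ has the law of $\{c^HX_t\}_{t\ge 0}$ for all $a\geq0$ and $c>0$. Mori and Oodaira \cite{MO} obtained such processes in the $d$-th Wiener chaos by setting $X_t=I_d(h_t)$, where, with $\mathbf{t}^*=(t,\dots,t)$:
\begin{enumerate}
\item $h_t$ is a symmetric function in $L^2(\R^d)$,
\item $h_{ct}(c\mathbf{x})=c^{H-d/2}h_t(\mathbf{x})$ for $c>0$,
\item $h_{t+u}(\mathbf{x})-h_t(\mathbf{x})=h_u(\mathbf{x}-\mathbf{t}^*)$ for $u\ge0$.
\end{enumerate}
We call the kernel {\it admissible} if, moreover, $0<H<1$ and $h_1\neq0$. Two examples have received most of the attention:
\begin{itemize}
\item the {\it Hermite kernel} $\int_0^t\prod_{j=1}^d(s-x_j)_+^{-\frac12-\frac{1-H}{d}}ds$, with $H>\frac12$, which gives fractional Brownian motion (fBm) for $d=1$ and the Rosenblatt process for $d=2$,
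\item the {\it Riesz kernel} $\|\mathbf{t}^*-\mathbf{x}\|_2^{H-d/2}-\|\mathbf{x}\|_2^{H-d/2}$, with $d\geq2$.
\end{itemize}
Let $\osc(t,r)$ denote the oscillation of $X$ on $[t,t+r]$. For Brownian motion, the largest value of $\osc(t,r)$ over $t\in[0,1]$ is described by L\'evy's modulus, and the smallest one by the modulus of non-differentiability of Cs\"org\H{o} and R\'ev\'esz \cite{CR}. The ratio $|X_{t+u}-X_t|/\sqrt{|u|}$ tends to $0$ at no point (Dvoretzky \cite{Dv}), but it stays bounded at some exceptional {\it slow points} (Kahane \cite{Ka}).

For $d\ge2$, the known results concern particular kernels. The main results of Arras \cite{Ar} deal with the Riesz kernel for $H>\frac12$. They include the upper bound $r^H|\log r|^{d/2}$ on the oscillations and the statement that, almost surely, the pointwise H\"older exponent is $H$ at every point (Proposition 4 and Corollary 11 there). For Hermite processes, Ayache \cite{Ay} proved the uniform lower bound $r^H|\log r|^{-a}$ for every $a>H\big(1+\frac{d^2}{2(1-H)}\big)$. For the Rosenblatt process, the local time estimates of Kerchev, Nourdin, Saksman and Viitasaari \cite[Theorem 1.4]{KNSV} give $a=2H$. Daw and Loosveldt \cite{DL} found slow points for the generalized Rosenblatt process. They left open both the analogue of Dvoretzky's theorem and the case of higher orders. Smooth densities for Hermite processes were recently obtained in \cite{Mo}; those estimates are for a fixed number of increments, while we need a number which tends to infinity.

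Our purpose is to remove every assumption on the kernel and to reach the optimal bounds. The main result is Theorem \ref{main}. It states that, for every admissible kernel, there is $c>0$ such that almost surely
$$\liminf_{r\to0}\inf_{t\in[0,1]}\frac{\osc(t,r)}{r^H|\log r|^{-H}}\geq c\qquad\text{and}\qquad\forall t\ge 0\quad\limsup_{u\downarrow0}\frac{|X_{t+u}-X_t|}{u^H}\geq c.$$
Proposition \ref{levy} adds the exact modulus of continuity. Theorems \ref{slow} and \ref{sharp} show that both lower bounds are of the right order for the Hermite and Riesz kernels, whatever $d$ is. This answers the two questions of \cite{DL}. It is then natural to expect matching upper bounds for all admissible kernels, and Theorem \ref{counter} disproves this.

As in \cite{Ay}, we truncate the kernel to get independent increments. There, the truncation errors are bounded on an event of large probability, which costs a power of $|\log r|$ and requires some decay of the kernel. Proposition \ref{key} shows that their variances are all that matters. Its proof combines Weyl differencing, used in probability by G\"otze \cite{Go} among others, with a Gaussian version of the argument by which Gowers and Wolf \cite{GW} proved that the analytic rank is approximately subadditive.

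Section \ref{sec:def} fixes the notation and Section \ref{sec:key} contains the key inequality. Section \ref{sec:reg} gives the results valid for all kernels. Sections \ref{sec:slow} and \ref{sec:sharp} prove their optimality, and Section \ref{sec:counter} is devoted to the counterexample.

\section{Definitions and notations}\label{sec:def}

The integrals $I_d$ are taken with respect to a white noise $W$ on $\R$, so that $\E[I_d(f)^2]=d!\|f\|^2$ for symmetric $f$. We write $\He_n(\cdot\,;v)$ for the monic Hermite polynomials of variance $v$, and $\He_n=\He_n(\cdot\,;1)$. The letters $c,C$ denote positive deterministic constants. We work with continuous versions and normalize $X$ by $\E X_1^2=1$.

For $J=[a,a+\ell]$ and $R\ge1$, let $J^R=(a-R\ell,a+R\ell)$ and
$$\Delta_J=\ell^{-H}(X_{a+\ell}-X_a),\qquad \Delta_J^R=\ell^{-H}I_d\big((h_{a+\ell}-h_a)\1_{(J^R)^d}\big).$$
The variable $\Delta_J^R$ depends only on the noise in $J^R$. By properties 2 and 3, neither its law nor the number
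$$\tau(R)=\|\Delta_J-\Delta_J^R\|_2=\sqrt{d!}\,\big\|h_1\1_{\{\|\mathbf{x}\|_\infty\geq R\}}\big\|$$
depends on $J$. For every admissible kernel, $\tau(R)\to0$ as $R\to\infty$. For the two examples,
\begin{equation}\label{poly}
\tau(R)\leq CR^{-c}.
\end{equation}
Indeed, the Riesz kernel is $O(\|\mathbf{x}\|_2^{H-d/2-1})$ at infinity. For the Hermite kernel, put $\gamma=2(1-H)/d$; then $\tau(R)^2\le C\int_R^\infty x^{-1-\gamma}dx\iint_{[0,1]^2}|s-s'|^{-(d-1)\gamma}ds\,ds'$. The same computation gives \eqref{poly} for the generalized Rosenblatt process.

We use the following classical results.
\begin{itemize}
\item If $F$ belongs to the sum of the chaoses of order at most $d$, then $\|F\|_p\le(p-1)^{d/2}\|F\|_2$ for $p\geq2$ \cite[Theorem 5.10]{Ja}, and hence
\begin{equation}\label{tail}
\Pp(|F|>y\|F\|_2)\leq C\exp(-cy^{2/d}).
\end{equation}
By dyadic chaining, a process $Y$ of such variables with $\|Y_t-Y_s\|_2\le a|t-s|^H$ on $J$ satisfies
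\begin{equation}\label{chain}
\Pp(\osc_JY>ya|J|^H)\leq C\exp(-cy^{2/d}).
\end{equation}
\item Borell's theorem \cite[Chapter 5]{Le}: for symmetric $f\ne0$ and $\sigma(f)=\sup_{\|\varphi\|\le1}|\langle f,\varphi^{\otimes d}\rangle|$, one has $\log\Pp(|I_d(f)|>y)\sim-\frac12(y/\sigma(f))^{2/d}$ as $y\to\infty$.
\item For a centered Gaussian measure $\mu$ and closed symmetric convex sets $A,A_1,A_2,\dots$, one has $\mu(A+y)\le\mu(A)$ (Anderson \cite{An}) and $\mu(\bigcap A_i)\ge\prod\mu(A_i)$ (Royen \cite{Ro}).
\end{itemize}

\section{A small ball inequality}\label{sec:key}

In this section, $m=d+1$ and $\kappa=m!/(3(2m)^m)$.

\begin{prop}\label{key}
Let $Z_k$ and $Y_k=I_d(f_k)$, $1\le k\le n$, belong to the $d$-th chaos. Assume that $f_k$ is symmetric and supported in $O_k^d$, where the intervals $O_k$ are disjoint, and that $\E Y_k^2\leq9^{-m}$. Then
$$\E\exp\Big(-\frac12\sum_kZ_k^2\Big)\leq\exp\Big(\frac12\sum_k\E(Z_k-Y_k)^2-\kappa\sum_k\E Y_k^2\Big).$$
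\end{prop}
The errors $Z_k-Y_k$ may depend on each other and on the $Y_k$ in any way. The proof uses the following form of Weyl differencing.

\begin{lem}\label{weyl}
Let $P$ be a real polynomial of degree at most $m$ on $\R^N$, and let $u,G_1,\dots,G_m$ be independent standard Gaussian vectors. Then
$$|\E e^{iP(u)}|^{2^m}\leq\E\exp\big(i(2/m)^{m/2}D^mP[G_1,\dots,G_m]\big).$$
\end{lem}
\pf Write $u=m^{-1/2}(u_1+\dots+u_m)$ with independent standard Gaussian $u_j$. Applying the Cauchy-Schwarz inequality once for each $u_j$, we bound the left-hand side by
$$\E\exp\Big(i\sum_{\omega\in\{0,1\}^m}(-1)^{|\omega|}P\big(m^{-1/2}(u_1^{\omega_1}+\dots+u_m^{\omega_m})\big)\Big),$$
where $u_j^0,u_j^1$ are independent copies of $u_j$. This $m$-th difference of $P$ equals $D^mP$ evaluated at the vectors $m^{-1/2}(u_j^0-u_j^1)$. \eop

\pf[ of Proposition \ref{key}] Take an orthonormal basis of $L^2(\R)$ made of bases of the spaces $L^2(O_k)$ and of their orthogonal complement. By approximation, we may assume that all variables are polynomials in a finite-dimensional standard Gaussian vector $w$, and that the $Y_k$ depend on disjoint sets of coordinates.

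Let $\theta$ be an independent standard Gaussian vector of $\R^n$. For a polynomial map $F$ with values in $\R^n$, set $P_F(\theta,w)=\langle\theta,F(w)\rangle$, so that $\E e^{\pm iP_F}=\E e^{-|F|^2/2}$. If $u,v$ are independent copies of $(\theta,w)$, then so are $(u\pm v)/\sqrt2$. Therefore
$$\E e^{-|Z|^2/2}\;\E e^{-|Z-Y|^2/2}=\E\exp\Big(iP_Z\Big(\frac{u+v}{\sqrt2}\Big)-iP_{Z-Y}\Big(\frac{u-v}{\sqrt2}\Big)\Big).$$
For fixed $v$, the phase is a polynomial in $u$ of degree at most $m$, whose $m$-th derivative is $2^{-m/2}D^mP_Y$. The errors have thus disappeared. By Lemma \ref{weyl}, the right-hand side is at most
$$\Big(\E\exp\Big(i\sum_kN_k\Big)\Big)^{2^{-m}},\qquad N_k=m^{-m/2}\,d!\sum_{j=1}^m\theta_k^{(j)}\Big\langle f_k,\bigotimes_{l\neq j}w^{(l)}\Big\rangle,$$
where the $(\theta^{(j)},w^{(j)})$ are independent copies of $(\theta,w)$. The $N_k$ are independent and symmetric, and $s_k=\E N_k^2=m!\,m^{-m}\E Y_k^2\le9^{-m}$. Hypercontractivity gives $\E N_k^4\le9^ms_k^2\le s_k$, so
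$$0\le\E\cos N_k\le1-\frac{s_k}2+\frac{s_k}{24}\le e^{-s_k/3}.$$
Finally, $\E e^{-|Z-Y|^2/2}\geq e^{-\E|Z-Y|^2/2}$ by Jensen's inequality. \eop

\begin{cor}\label{nondet}
There are $\delta,c_0>0$ depending only on $d$, and an integer $R_0$ depending on the kernel, with the following property. For all intervals $J_1,\dots,J_n$ such that the $J_k^{R_0}$ are disjoint,
$$\Pp\Big(\sum_k\Delta_{J_k}^2\leq\delta^2n\Big)\leq e^{-c_0n}.$$
\end{cor}
\pf Choose $R_0$ with $\tau(R_0)^2\le\kappa/2$, and take $Z_k=3^{-m}\Delta_{J_k}$ and $Y_k=3^{-m}\Delta_{J_k}^{R_0}$. Since $\E(\Delta_J^{R_0})^2=1-\tau(R_0)^2\geq\frac34$, Proposition \ref{key} gives $\E e^{-|Z|^2/2}\le\exp(-9^{-m}\kappa n/2)$. Apply Markov's inequality with $\delta^2=\kappa/2$. \eop

\section{Uniform and local regularity of the sample paths}\label{sec:reg}

\begin{theo}\label{main}
For every admissible kernel, there are $c,C>0$ such that:
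\begin{enumerate}
\item[(i)] $\Pp(\osc(0,1)\leq\varepsilon)\leq C\exp(-c\varepsilon^{-1/H})$ for all $\varepsilon>0$;
\item[(ii)] almost surely, $\displaystyle\liminf_{r\to0}\inf_{t\in[0,1]}\frac{\osc(t,r)}{r^H|\log r|^{-H}}\geq c$;
\item[(iii)] almost surely, for all $t\geq0$, $\displaystyle\limsup_{u\downarrow0}\frac{|X_{t+u}-X_t|}{u^H}\geq c$.
\end{enumerate}
\end{theo}
\pf (i) Let $\ell=(\varepsilon/\delta)^{1/H}$, $n=\lfloor1/(2R_0\ell)\rfloor$ and $J_k=[2R_0k\ell,2R_0k\ell+\ell]$ for $0\le k<n$. If $\osc(0,1)\le\varepsilon$, then $|\Delta_{J_k}|\le\delta$ for all $k$, and Corollary \ref{nondet} applies.

(ii) By (i) and scaling, the probability that some dyadic interval of length $2^{-j}$ in $[0,2]$ has oscillation at most $(a2^{-j}/j)^H$ is bounded by $C2^je^{-cj/a}$. This is summable for small $a$. For $2^{1-j}\le r\le2^{2-j}$, every $[t,t+r]$ contains such an interval, and the Borel-Cantelli lemma concludes.

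(iii) Choose an integer $N$ so large that $L=2R_0(N+1)$ satisfies $\log L<c_0N$, and set $c=\delta/(2L^H)$. For $a\ge0$, $j\geq1$ and $1\le k\le N$, let
$$J_{j,k}(a)=a+L^{-j}[2R_0k,2R_0k+1].$$
For fixed $a$, the intervals $J_{j,k}(a)^{R_0}\subset(a+L^{-j},a+L^{1-j})$ are disjoint.

Fix integers $T$ and $j_0$. Suppose that some $t\in[0,T]$ satisfies $|X_{t+u}-X_t|\le cu^H$ for $0\le u\le L^{-j_0}$. Given $n>j_0$, let $a=L^{-n}\lfloor L^nt\rfloor$. For $j_0<j\le n$ we have $J_{j,k}(a)\subset[t,t+L^{1-j}]$, whence $|\Delta_{J_{j,k}(a)}|\le2cL^H=\delta$. By Corollary \ref{nondet} and a union bound over $a$, such a $t$ exists with probability at most $(TL^n+1)e^{-c_0N(n-j_0)}$. This tends to $0$ as $n\to\infty$. \eop

The next result turns Proposition 4 of \cite{Ar} into an equality, for all kernels. Its proof follows the classical scheme for L\'evy's modulus.

\begin{prop}\label{levy}
For every admissible kernel, almost surely,
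$$\lim_{r\to0}\sup_{t\in[0,1]}\frac{\osc(t,r)}{r^H(2|\log r|)^{d/2}}=\sigma(h_1)\in(0,\infty).$$
\end{prop}
\pf Let $\lambda(r)=(2|\log r|)^{d/2}$. By monotonicity, it suffices to consider $r=\theta^j$ for each fixed $\theta<1$. Let $0<\epsilon<1$.

Take a grid of mesh $r/N$ in $[0,2]$. There are $O(1/r)$ pairs of grid points within distance $r$. By Borell's theorem, each corresponding increment exceeds $(1+\epsilon)\sigma(h_1)r^H\lambda(r)$ with probability at most $r^{1+\epsilon'}$, for some $\epsilon'>0$. By \eqref{chain}, the oscillations on the cells of the grid are all eventually below $C(r/N)^H\lambda(r)$, with $C$ independent of $N$. The Borel-Cantelli lemma gives the upper bound on letting $\epsilon\to0$ and $N\to\infty$.

Now fix a large $R$ and put $\sigma_R=\sigma(h_1\1_{(-R,R)^d})$. Take $\lfloor1/(2Rr)\rfloor$ intervals $J\subset[0,1]$ of length $r$ with disjoint $J^R$. The $|\Delta_J^R|$ are independent, and each exceeds $(1-\epsilon)\sigma_R\lambda(r)$ with probability at least $r^{1-\epsilon'}$. Hence, eventually, one of them does. By \eqref{tail}, eventually $\max_J|\Delta_J-\Delta_J^R|\le C\tau(R)\lambda(r)$. Since $\sigma_R\to\sigma(h_1)$ and $\tau(R)\to0$, the lower bound follows. \eop

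Theorem \ref{main}(iii) and Proposition \ref{levy} give the following extension of Corollary 11 of \cite{Ar}.

\begin{cor}
For every admissible kernel, almost surely, the pointwise H\"older exponent of $X$ equals $H$ at every $t>0$.
\end{cor}

\section{Slow points}\label{sec:slow}

A point $t$ is {\it slow} if $\limsup_{s\to t}|X_s-X_t|/|s-t|^H<\infty$. The existence of such points means that Theorem \ref{main}(iii) is optimal up to the constant.

\begin{theo}\label{slow}
Assume that
\begin{equation}\label{dini}
\sum_{m\geq0}(1+m)^{d/2}\tau(2^m)<\infty.
\end{equation}
Then, almost surely, the slow points of $X$ have Hausdorff dimension $1$ in every interval.
\end{theo}
By \eqref{poly}, this covers the Riesz kernels, all Hermite processes and the generalized Rosenblatt process. The proof is a selection of nested intervals, as in \cite{Ka,DL}. We use a recursion familiar from fractal percolation, which needs no independence between scales.

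\pf By scaling and stationarity of increments, it suffices to treat $[0,1]$. Put $\Delta_{J,0}=\Delta_J^1$ and $\Delta_{J,m}=\Delta_J^{2^m}-\Delta_J^{2^{m-1}}$ for $m\geq1$. Then $\Delta_J=\sum_m\Delta_{J,m}$ and $\|\Delta_{J,m}\|_2\le a_m$, where $a_0=1$ and $a_m=\tau(2^{m-1})$. Below, $J$ ranges over the dyadic subintervals of $[0,1]$.

Let $b\ge16$ be a power of $2$ and $M=\lfloor b/5\rfloor$. We build a tree with root $[0,1]$. The children of a node $I$ are $M$ dyadic subintervals of length $|I|/b$, whose left endpoints are $5|I|/b$ apart. Write $kI$ for the interval concentric with $I$ and $k$ times longer. For the children $I'$ of $I$, the intervals $5I'$ lie in $5I$ and have disjoint interiors.

Call $I$ {\it bad} if, for some $J\subset3I$ and some $m$ with $2^m|J|\le|I|$,
$$|\Delta_{J,m}|>Ka_m\big(1+\log_2(|I|/|J|)\big)^{d/2}.$$
This event depends only on the noise in $5I$. By \eqref{tail}, its probability is at most
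$$p=C\sum_{i\geq0}(1+i)2^i\exp\big(-cK^{2/d}(1+i)\big),$$
and $p\to0$ as $K\to\infty$. In the same way, outside an event of probability at most $p$,
\begin{equation}\label{far}
|\Delta_{J,m}|\leq Ka_m(1+m)^{d/2}\quad\text{whenever }2^m|J|>1.
\end{equation}

A node is {\it $0$-good} if it is not bad. It is {\it $(n+1)$-good} if it is not bad and at most one of its children fails to be $n$-good. These events depend only on the noise in $5I$, so they are independent for the children of a given node. Let $q_n$ be the supremum over nodes of the probability of not being $n$-good. Then $q_0\le p$ and $q_{n+1}\le p+M^2q_n^2$. If $p\le1/(4M^2)$, it follows that $q_n\le2p$ for all $n$.

Thus, with probability at least $1-3p$, \eqref{far} holds and there is a subtree starting at the root, without bad nodes, in which each node has $M-1$ children. Its limit set $\mathcal{K}$ has dimension $\log(M-1)/\log b$, by the mass distribution principle.

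Let $t\in\mathcal{K}$ and write $\rho_J=1+\operatorname{dist}(t,J)/|J|$, so that $\rho_J|J|\le1$. If $2^m|J|\le1$, let $I$ be the smallest node containing $t$ with $|I|\ge\max(2^m,\rho_J)|J|$. Then $J\subset3I$, $|I|/|J|\le b2^m\rho_J$, and $I$ is not bad. Together with \eqref{far} and \eqref{dini}, this yields
$$|\Delta_J|\leq K\sum_ma_m\big(1+\log_2(b2^m\rho_J)\big)^{d/2}\leq C(1+\log_2\rho_J)^{d/2}.$$
Let $s\in[0,1]$ with $2^{-i-1}<|s-t|\le2^{-i}$. Up to its endpoints, the interval between $s$ and $t$ is a union of non-overlapping dyadic intervals, with at most two of each length $2^{-j}$, $j\ge i$. Hence
$$|X_s-X_t|\leq C\sum_{j\geq i}2^{-jH}(2+j-i)^{d/2}\leq C|s-t|^H.$$
So every point of $\mathcal{K}\cap(0,1)$ is slow. Let $K\to\infty$, then $b\to\infty$. \eop

\section{Small deviations for the Hermite and Riesz kernels}\label{sec:sharp}

\begin{theo}\label{sharp}
For the Hermite and Riesz kernels of any order, there are $c,C>0$ such that, for small $\varepsilon$,
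\begin{equation}\label{two}
\exp(-C\varepsilon^{-1/H})\leq\Pp(\osc(0,1)\leq\varepsilon)\leq\exp(-c\varepsilon^{-1/H}).
\end{equation}
Moreover, almost surely, for all small enough $r$,
$$c\,r^H|\log r|^{-H}\leq\inf_{t\in[0,1]}\osc(t,r)\leq C\,r^H|\log r|^{-H}.$$
\end{theo}
For fBm, \eqref{two} is in \cite{MR}. For the Rosenblatt process, the theorem shows that the correct logarithmic exponent is $H$ rather than $2H$. (The uniform part of Corollary 1.7 in the arXiv version of \cite{KNSV} is printed with an iterated logarithm, but their Theorem 1.4 yields a simple one.) We first prove a lemma for each kernel.

\begin{lem}\label{riesz}
For the Riesz kernel, there is $K$ such that $\Pp(\sup_{[0,n]}|X|\le K)\ge e^{-Cn}$ for all $n\geq1$.
\end{lem}
\pf We may assume $n=2^q$. Let $\varphi_{r,t}(x)=(\pi r^2)^{-1/4}e^{-(x-t)^2/(2r^2)}$ and $G(r,t)=I_1(\varphi_{r,t})$. As $H<d/2$, we have $\|\mathbf{t}^*-\mathbf{x}\|_2^{H-d/2}=c\int_0^\infty r^{H-1}\varphi_{r,t}^{\otimes d}(\mathbf{x})dr$. Hence
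\begin{equation}\label{rep}
X_t=c\int_0^\infty r^{H-1}\big[\He_d(G(r,t))-\He_d(G(r,0))\big]dr,
\end{equation}
where the integrand has $L^2$ norm at most $Cr^{H-1}\min(1,t/r)$.

Let $N_{j,k}$ be the supremum of $|G|+2^j|\partial_tG|$ on $[2^j,2^{j+1}]\times[k2^j,(k+1)2^j]$. Its law does not depend on $(j,k)$. Put $\pi(b)=-\log\Pp(N_{0,0}\le b)$. Since $G$ is a smooth Gaussian field, $\pi(b)\le C_pb^{-p}$ for $b\ge1$ and every $p$. Moreover, $\pi(b)\le Cb^{-1/2}$ for all $b>0$. Indeed, with probability at least $\frac12$, the field lies in a fixed ball of $C^5([1,2]\times[0,1])$. This ball is covered by $\exp(Cb^{-1/2})$ balls of $C^1$ of radius $b\le1$ \cite{KT}, and by Anderson's inequality the centered ball is the most likely one.

Define
$$b_j=2^{|j|H/(2d)}\ \ (j<0),\qquad b_j=2^{-j}\ \ (0\le j\le q),\qquad b_j=2^{-q+(j-q)(1-H)/(2d)}\ \ (j>q).$$
Consider the event that $N_{j,k}\le b_j$ for all $j$ and all $0\le k<\max(1,2^{q-j})$. By Royen's inequality, its probability is at least
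$$\exp\Big(-\sum_j\max(1,2^{q-j})\pi(b_j)\Big)\geq e^{-Cn}.$$
On this event, for $t\in[0,n]$, the range $2^j\le r\le2^{j+1}$ contributes to \eqref{rep} at most
$$C2^{jH}(1+b_j)^d,\qquad C2^{jH}b_j,\qquad C2^{jH}2^{q-j}b_j(1+b_j)^{d-1}$$
in the three respective cases. The sum of these bounds is bounded independently of $q$. \eop

\begin{lem}\label{hermite}
The conclusion of Lemma \ref{riesz} holds for the Hermite kernel.
\end{lem}
\pf We isolate one Gaussian variable in each block of time and use it to bring $X$ back towards $0$.

{\it Step 1: a decomposition of the noise.} Let $\gamma=2(1-H)/d$. Up to a constant, $X_t=\int_0^t{:}\xi^d{:}\,ds$, where $\xi$ is a generalized centered Gaussian field with covariance $|t|^{-\gamma}$. Wick powers are defined as $L^2$ limits of mollified ones \cite{DM}, so the law of $X$ depends only on this covariance. We have
$$|t|^{-\gamma}=\gamma(\gamma+1)\int_0^\infty(r-|t|)_+\,r^{-\gamma-2}dr.$$
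Splitting the integral at $r=1$, we may take $\xi=\xi_0+\xi_1$ with independent terms. The covariance of $\xi_0$ lies between $0$ and $|t|^{-\gamma}$ and vanishes for $|t|\ge1$. The process $\xi_1$ is continuous and stationary, of variance $v=1+\gamma$. Its spectral density is $c\omega^{-2}\int_1^\infty(1-\cos r\omega)r^{-\gamma-2}dr\geq c'/(1+\omega^2)$.

Write $M_q(f)=\int f\,{:}\xi_0^q{:}\,ds$. The addition formula for Hermite polynomials gives
\begin{equation}\label{binom}
X_t=\sum_{q=0}^d\binom dqM_q\big(\1_{[0,t]}\He_{d-q}(\xi_1;v)\big).
\end{equation}
For $1\le q\le d$ and deterministic $f$ supported in $J$, we have $q\gamma\le2-2H<1$, and therefore
\begin{equation}\label{Mq}
\E M_q(f)^2\leq C\|f\|_\infty^2\min(|J|,|J|^{2H}).
\end{equation}

Let $L\ge2$ be an integer. Let $\phi$ equal $1$ on $[1,L-1]$, vanish outside $[0,L]$ and be affine in between, and put $\phi_k=\phi(\cdot-kL)$. The $\phi_k$ are orthogonal in the Sobolev space $H^1(\R)$. By the lower bound on the spectral density, there is $a=a(L)>0$ such that, for all test functions $f$,
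$$a^2\sum_k\langle f,\phi_k\rangle^2\le a^2\|\phi\|_{H^1}^2\|f\|_{H^{-1}}^2\le\E\langle f,\xi_1\rangle^2.$$
So we may take $\xi_1=\eta+\sum_ky_k\phi_k$, where the $y_k$ are i.i.d.\ $\mathcal{N}(0,a^2)$ and $\eta$ is an independent continuous centered Gaussian process.

{\it Step 2: one block.} The polynomial $\He_d(\cdot\,;v)$ takes both signs. Fix $y^\pm$ and $\epsilon>0$, independent of $L$, such that $\pm\He_d(z;v)\ge\epsilon$ for $|z-y^\pm|\le2\epsilon$. Put $Y^\pm=[y^\pm-\epsilon,y^\pm+\epsilon]$. By the inequalities of Anderson and Royen,
$$\Pp\Big(\sup_{[0,nL]}|\eta|\leq\epsilon\Big)\geq\Pp\Big(\sup_{[0,1]}|\xi_1|\leq\epsilon\Big)^{nL}\geq e^{-CnL}.$$
From now on, we condition on such a path $\eta$.

Let $E_k^\pm$ be the event that the increment of $X$ on $[kL,(k+1)L]$ has sign $\pm$ and that the oscillation there is at most $K$. It depends only on $y_k$ and on $\xi_0$ near this block. Fix $y_k\in Y^\pm$. In \eqref{binom}, the term $q=0$ contributes to the increment an amount of sign $\pm$ and of size at least $\epsilon L-C$. By \eqref{Mq}, the other terms have $L^2$ norm at most $C\sqrt L$. Using Chebyshev's inequality to choose $L$, and then \eqref{chain} to choose $K$, we get $\Pp(E_k^\pm\mid\eta,y_k)\ge\frac{31}{32}$.

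Call block $k$ {\it regular} if $\Pp(E_k^\pm\mid\eta,\xi_0)\ge\frac12\Pp(y_k\in Y^\pm)$ for both signs. By Markov's inequality, each block is regular with probability at least $\frac78$.

{\it Step 3: all blocks.} The regularity of a block is independent of that of the family of non-adjacent blocks. Since $\frac18\le\frac13(\frac23)^2$, the Lov\'asz local lemma \cite[Chapter 5]{AS} shows that the first $n$ blocks are all regular with probability at least $(\frac23)^n$. Condition also on such a $\xi_0$ and reveal $y_0,y_1,\dots$ in turn. At step $k$, require $E_k^-$ if $X_{kL}\ge0$, and $E_k^+$ otherwise. Each requirement has conditional probability at least $\frac12\min_\pm\Pp(y_0\in Y^\pm)$. If all are met, then $|X_{kL}|\le K$ for $k\le n$, and $\sup_{[0,nL]}|X|\le2K$. \eop

\pf[ of Theorem \ref{sharp}] The two lemmas and self-similarity give the lower bound in \eqref{two}. In view of Theorem \ref{main}, it remains to bound $\inf_t\osc(t,r)$ from above, and we may take $r=2^{-j}$.

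Let $R=2^{j/2}$ and $\varepsilon=(A/j)^H$. On $J=[a,a+r]$, write $X_s-X_a=Y^J_s+Z^J_s$, where $Y^J_s=I_d((h_s-h_a)\1_{(J^R)^d})$. For $J'\subset J$ we have $(J')^{R-1}\subset J^R$. Hence $\|Z^J_s-Z^J_{s'}\|_2\le\tau(R-1)|s-s'|^H$. By \eqref{poly} and \eqref{chain}, $\Pp(\osc_JZ^J>\varepsilon r^H)\le4^{-j}$ for large $j$. By \eqref{two}, if $A$ is large, then for large $j$
$$\Pp(\osc_JY^J\leq2\varepsilon r^H)\geq e^{-Cj/A}-4^{-j}\geq2^{-j/4}.$$
Take $\lfloor2^{j/2-1}\rfloor$ such intervals in $[0,1]$ with disjoint $J^R$. The processes $Y^J$ are independent. So, outside an event of probability at most $\exp(-c2^{j/4})+2^{-j}$, one of these intervals satisfies $\osc_JX\le3\varepsilon r^H$. The Borel-Cantelli lemma concludes. \eop

\section{A process without slow points}\label{sec:counter}

We now show that Theorems \ref{slow} and \ref{sharp} do not extend to all kernels.

\begin{theo}\label{counter}
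For every $H\in(0,1)$, there is an admissible kernel of order $d=105$ such that:
\begin{enumerate}
\item[(a)] almost surely, $X$ has no slow point;
\item[(b)] for every $p>0$, $\Pp(\osc(0,1)\le\varepsilon)\le\exp(-\varepsilon^{-p})$ for all small enough $\varepsilon$.
\end{enumerate}
\end{theo}
By (b) and the proof of Theorem \ref{main}(ii), the lower limit in that statement is infinite for this process.

The idea is to multiply the wavelet coefficients of the noise by a random factor which measures how atypical the noise is nearby. Where the factor is large, $X$ can be small only if the noise is small. This is atypical, and it forces the factor to be larger than it is. Throughout this section, $k=26$ and $d=4k+1$.

\medskip\noindent\textbf{Wavelets.} For $z=(r,x)\in(0,\infty)\times\R$ and $f\in L^2(\R^n)$, let $f_z(\mathbf{y})=r^{-n/2}f((\mathbf{y}-\mathbf{x}^*)/r)$, where $\mathbf{x}^*=(x,\dots,x)$. Let $\mu(dz)=r^{-2}dr\,dx$. Fix a real $\chi\in C_c^\infty((-1,1))$ with $\int\chi^2=1$. For $\alpha,\beta\in(0,1]$, define real even Schwartz functions by
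$$\hat\psi(\xi)=\alpha^{-1/2}\chi(\alpha^{-1}\log|\xi|),\qquad\hat\varphi(\xi)=(\pi\beta/|\xi|)^{1/2}\chi(\beta\log|\xi|+3),$$
where $\hat f(\xi)=\int f(y)e^{-i\xi y}dy$. Put $G(z)=I_1(\psi_z)$, $g(z)=I_1(\varphi_z)$ and $v=\|\psi\|^2$. We have $\|\varphi\|=1$, and $g(z)$ is independent of $G(z)$ because the spectra are disjoint. With $K(z,z')=\langle\psi_z,\psi_{z'}\rangle$, Calder\'on's formula reads
\begin{equation}\label{calderon}
G(z)=\int K(z,z')G(z')\mu(dz').
\end{equation}

Balls and gradients will refer to the hyperbolic metric $r^{-2}(dr^2+\alpha^4dx^2)$. Its distance $\varrho=\varrho(z,z')$ satisfies
\begin{equation}\label{hyp}
\max\Big(\frac r{r'},\frac{r'}r,\frac{\alpha^2|x-x'|}r\Big)\le e^{\varrho},\qquad\varrho\leq\Big|\log\frac r{r'}\Big|+2\log\Big(1+\frac{\alpha^2|x-x'|}r\Big),
\end{equation}
and $e^{-2\varrho(z,\cdot)}$ is $\mu$-integrable. The kernel $K$ vanishes unless $|\log(r/r')|\le2\alpha$. With $u=\alpha|x-x'|/r$, integration by parts gives $|K|\le C_q(1+u)^{-q}$ for every $q$, uniformly in $\alpha$. On the support of $K$ we have $\varrho\le2\alpha(1+u)$ and $e^\varrho\le e^2(1+u)^2$. So $\int|K|\varrho e^{3\varrho}d\mu\le C\alpha$, and we fix $\alpha$ such that
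\begin{equation}\label{small}
\int|K(z,z')|\,\varrho\,e^{3\varrho}\mu(dz')\leq\frac1{12}.
\end{equation}
Three more parameters will be chosen: $\beta$, a number $T>0$, and a sequence $1=R_0<R_1<\cdots$. Until they are, constants are independent of all three.

\medskip\noindent\textbf{The multiplier.} Let $\partial_1=r\partial_r$ and $\partial_2=r\partial_x$. On a field $I_1(f_z)$, they act by replacing $\hat f$ with $(\frac12+\xi\partial_\xi)\hat f$ and $-i\xi\hat f$. Hence the Gaussian fields in the finite list
$$\Gamma=\{G,\ \partial_iG,\ g,\ \beta^{-1}\partial_ig,\ \beta^{-1}\partial_i\partial_jg\}$$
have variances bounded uniformly in $\beta$. We call {\it tests} the fields $F^2-\E F^2$ for $F\in\Gamma$, each with weight $1$, and the fields
$$U_M(r,x)=M^{-1/2}\int_{-M}^M\big(G(r,x+ry)^2-v\big)dy,\qquad M=1,2,4,\dots,$$
with weight $1/M$. At each point, a test has the form $U=\langle W,QW\rangle-\tr Q$, with
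\begin{equation}\label{Q}
Q\geq0,\qquad\|Q\|(1+\tr Q)\leq C.
\end{equation}
For $U_M$, this holds because $\|Q\|\le M^{-1/2}\|\hat\psi\|_\infty^2$ and $\tr Q=2vM^{1/2}$. Denoting the weights by $w_U$, set
$$B_0(z)=\sum_Uw_U\int e^{-2\varrho(z,z')}\big(1+U(z')^{2k}\big)\mu(dz'),\qquad B(r,x)=\sum_{b\geq0}2^{-b}B_0(R_br,x).$$
Thus $B(z)=\int(1+U^{2k})d\nu_z$, where $\nu_z$ is a measure of fixed finite mass on pairs (test, point). The maps $(r,x)\mapsto(R_br,x)$ are $1$-Lipschitz, so
\begin{equation}\label{lip}
B\geq B_0\ge c,\qquad\E B(z)\leq C,\qquad|\log B(z)-\log B(z')|\leq2\varrho(z,z').
\end{equation}
The Sobolev embedding of $W^{1,4k}$ into $L^\infty$, on the unit ball around $z$, gives
\begin{equation}\label{sob}
|G|+|g|+\beta^{-1}|\nabla g|\leq CB_0^{1/(4k)}\le CB^{1/(4k)}.
\end{equation}
Put $A=B+T\,\He_{4k}(g)$. By \eqref{sob}, $|\nabla\He_{4k}(g)|\le C\beta B$. We shall take $\beta T$ so small that, with \eqref{lip}, this implies
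\begin{equation}\label{Alip}
|A(z')-A(z)|\leq3\varrho\,e^{2\varrho}B(z).
\end{equation}

\medskip\noindent\textbf{The process.} Let $\diamond$ be the Wick product, $I_p(f)\diamond I_q(f')=I_{p+q}(f\otimes f')$. The field
$$\Phi(z)=\int U^{\diamond2k}\diamond G(z)\,d\nu_z+T\,\He_{4k}(g(z))G(z)$$
equals $I_d(f_z)$ for some symmetric $f\in L^2(\R^d)$. Let $\psi^\pm$ have Fourier transform $|\xi|^{\pm(H+1/2)}\hat\psi$. For $t\in\R$, define
$$X_t=\int r^H\Big[\psi^-\Big(\frac{t-x}r\Big)-\psi^-\Big(\frac{-x}r\Big)\Big]\Phi(z)\,\mu(dz).$$
This integral converges absolutely in $L^2(\Omega)$, since $\int_0^\infty r^{H-1}\min(1,|t|/r)dr<\infty$. Changes of variables show that the kernel of $X$ has properties 1, 2 and 3. It is non-zero by (a), and its normalization is irrelevant. By \eqref{chain} on the intervals $[-2^j,2^j]$, the variable $\Xi=\sup_s|X_s|/(1+|s|)$ satisfies $\Pp(\Xi>y)\le C'\exp(-c'y^{2/d})$, with constants depending on the kernel. By the theorems of Fubini and Plancherel,
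\begin{equation}\label{V}
V(z):=r^{-H-1}\int\psi^+\Big(\frac{s-x}r\Big)X_s\,ds=\int K(z,z')\Phi(z')\mu(dz').
\end{equation}

\begin{lem}\label{wick}
Almost surely, $|\Phi-AG|\le CB^{1-1/(4k)}$ holds $\mu$-almost everywhere.
\end{lem}
\pf Let $U$ satisfy \eqref{Q} and put $q_p=\langle W,Q^pW\rangle$. For $p\ge2$, we have $\tr Q^p\le C_p$ and $0\le q_p\le\|Q\|^{p-1}(U+\tr Q)\le C_p(1+|U|)$. With $D$ the Malliavin derivative, the product formula gives
$$F\diamond U=FU-2\langle DF,QW\rangle+\tr(QD^2F),\qquad F\diamond G(z)=FG(z)-\langle DF,\psi_z\rangle.$$
We have $DU=2QW$ and $Dq_p=2Q^pW$. By induction, $U^{\diamond n}-U^n$ is therefore a polynomial of degree at most $n-1$ in $U,q_2,q_3,\dots$, with bounded coefficients. Moreover, $|\langle Q^pW,\psi_z\rangle|\le(vq_{2p})^{1/2}$. Hence
$$|U^{\diamond2k}\diamond G(z)-U^{2k}G(z)|\leq C(1+|U|)^{2k-1}|G(z)|+C(1+|U|)^{2k-1/2}.$$
Integrate with respect to $\nu_z$, and use H\"older's inequality, \eqref{lip} and \eqref{sob}. \eop

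By Lemma \ref{wick}, \eqref{lip} and \eqref{sob}, both sides of \eqref{calderon} and of \eqref{V} are continuous in $z$. So these identities hold for all $z$ on one event of probability $1$, on which we now work.

\begin{lem}\label{invert}
There are constants $T_0,D_0$ such that, whenever \eqref{Alip} holds, no $z_0$ and $D\ge D_0$ satisfy both $B(z_0)\le e^{12D}$ and
$$A\geq\max(B/2,T_0),\quad|V|\leq A/T_0\qquad\text{on the ball of center $z_0$ and radius $2D$}.$$
\end{lem}
\pf Suppose that they do. Write $\varrho_0=\varrho(\cdot,z_0)$, $w=\max(1,e^{\varrho_0-D})$ and $S=\sup|G|/w$. Where $\varrho_0\ge2D$, \eqref{lip} and \eqref{sob} give $|G|\le Ce^{2\varrho_0/k}$, while $w\ge e^{\varrho_0/2}$. So $|G|/w\le Ce^{-D/2}$ there, and $S<\infty$. By \eqref{calderon} and \eqref{V},
$$A(z)G(z)=V(z)-\int K(z,z')\big[(\Phi-AG)(z')+(A(z')-A(z))G(z')\big]\mu(dz').$$
For $z$ in the ball, divide by $A(z)$. We use Lemma \ref{wick}, \eqref{lip}, \eqref{Alip}, \eqref{small} and the inequality $w(z')\le e^{\varrho}w(z)$, and obtain
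$$|G(z)|\leq T_0^{-1}+CT_0^{-1/(4k)}+\tfrac12Sw(z).$$
Hence $S\le CT_0^{-1/(4k)}+Ce^{-D/2}\le\frac12\sqrt v$, if $T_0$ and $D_0$ are large. In particular, $G^2\le v/4$ where $\varrho_0\le D$.

Let $M$ be the largest power of $2$ with $1+2\log(1+M)\le D$, so that $M\ge ce^{D/2}$. By \eqref{hyp}, $U_M\le-\frac32vM^{1/2}$ on the unit ball around $z_0$. Therefore $B(z_0)\ge cM^{k-1}\ge ce^{25D/2}$. This exceeds $e^{12D}$ if $D_0$ is large, a contradiction. \eop

We now fix $T=2T_0/\He_{4k}(0)$, which is positive. We also fix $c_1>0$ such that $\He_{4k}\ge\frac12\He_{4k}(0)$ on $[-2c_1,2c_1]$.

\begin{lem}\label{large}
There are constants $\Lambda_1\geq1$, $D_1$ and a value of $\beta$ such that, for every sequence $(R_b)$ and every $z_0$, with $\Lambda=B(z_0)$:
\begin{enumerate}
\item[(i)] if $\Lambda\ge\Lambda_1$, then $|V(z)|\ge\Lambda^{2/3}/(2T_0)$ for some $z$ with $e^{\varrho(z,z_0)}\le\Lambda^{1/6}$;
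\item[(ii)] if $\Lambda\le\Lambda_1$ and $|g(z_0)|\le c_1$, then $|V(z)|\geq1$ for some $z$ with $\varrho(z,z_0)\le2D_1$.
\end{enumerate}
\end{lem}
\pf (i) Take $D=\frac1{12}\log\Lambda$. On the ball of radius $2D$, \eqref{lip} gives $B\ge\Lambda^{2/3}$. Since $\He_{4k}$ is bounded below, $A\ge B-CT\ge B/2\ge T_0$ there when $\Lambda_1$ is large. Apply Lemma \ref{invert}.

(ii) Choose $D_1\ge D_0$ with $e^{12D_1}\ge\Lambda_1$. By \eqref{lip} and \eqref{sob}, if $\beta$ is small, then $|g|\le2c_1$ on the ball of radius $2D_1$. So $A\ge B+T_0$ there. Apply Lemma \ref{invert} again, taking $\beta$ small enough for \eqref{Alip} as well. \eop

\pf[ of Theorem \ref{counter}] The variables $G(e^{2j},0)$, $j\geq0$, are i.i.d., so $\sup_{r\ge1}B_0(r,0)=\infty$ almost surely by \eqref{sob}. For $b\geq1$, choose $R_b$ such that $\Pp(\max_{1\le r\le R_b}B_0(r,0)<b2^b)\le2^{-b}$. This completes the definition of $X$.

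(a) Almost surely, for all large $b$, there is $r\in[1,R_b]$ with $B_0(r,0)\ge b2^b$. As $\log B_0$ is $2$-Lipschitz, $B(r/R_b,t)\ge e^{-2}b$ for all $t\in[0,1]$. Thus $\sup_{r\le1}B(r,t)=\infty$ for all these $t$.

Suppose that $t\in[0,1]$ is slow. Since $\Xi<\infty$, there is a finite $K_0$ with $|X_s-X_t|\le K_0(|s-t|^H+|s-t|)$ for all $s\in\R$. Let $z_0=(r_0,t)$ with $r_0\le1$. Using $\int\psi^+=0$ and \eqref{hyp}, we get for all $z$
$$|V(z)|\leq CK_0\Big(1+\frac{|x-t|}r\Big)(1+r^{1-H})\leq CK_0e^{2\varrho(z,z_0)}.$$
If $\Lambda=B(z_0)\ge\Lambda_1$, Lemma \ref{large}(i) gives $\Lambda^{2/3}\le CK_0\Lambda^{1/3}$. So $\sup_{r\le1}B(r,t)<\infty$, a contradiction. The other unit intervals follow by stationarity of increments.

(b) Fix $p$, on which constants may now depend. We show that, for small $\varepsilon$, the event $\{\osc(0,1)\le\varepsilon,\ \Xi\le\varepsilon^{-p}\}$ is negligible. Since $p$ is arbitrary, the tail bound on $\Xi$ then gives (b). On this event, subtracting $X_{1/2}$ in \eqref{V} and using the rapid decay of $\psi^+$, we have
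\begin{equation}\label{Vsmall}
|V(r,x)|\leq C\varepsilon r^{-H}\qquad\text{for }r\leq\varepsilon^{2/3},\ |x-\tfrac12|\leq\tfrac14.
\end{equation}

We claim that $B(\varepsilon,x)<\Lambda_1$ whenever $|x-\frac12|\le\frac18$. Suppose that this fails at some $x$. By \eqref{lip}, $\E\sup_{y\in[0,1]}B(2^{-j},y)\le C2^j$. So, almost surely, $r^2B(r,y)\to0$ as $r\to0$, uniformly in $y\in[0,1]$. By continuity, there is $r_0\le\varepsilon$ such that $\Lambda=B(r_0,x)$ lies in $[\Lambda_1,r_0^{-2}]$, and either $r_0=\varepsilon$ or $\Lambda=r_0^{-2}$. In both cases, $\varepsilon r_0^{-H}\le\varepsilon^{1-H}\Lambda^{1/2}$. By \eqref{hyp}, the ball $\{e^{\varrho}\le\Lambda^{1/6}\}$ around $(r_0,x)$ lies in the domain of \eqref{Vsmall}. On this ball,
$$|V|\leq C\varepsilon r_0^{-H}\Lambda^{1/6}\leq C\varepsilon^{1-H}\Lambda^{2/3}.$$
For small $\varepsilon$ this contradicts Lemma \ref{large}(i), and the claim is proved.

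Let $\theta\ge0$ be a Schwartz function of integral $1$ whose spectrum lies in the gap of $\hat\varphi$ around $0$. The continuous function $\tilde g(y)=g(\varepsilon,\frac12+\varepsilon y)$ satisfies $\int\tilde g\theta=0$. By the claim, \eqref{lip} and \eqref{sob}, it also satisfies $|\tilde g(y)|\le C(1+|y|)$. Choose a constant $Y$ with $c_1\int_{|y|\le Y}\theta>C\int_{|y|>Y}(1+|y|)\theta$. Then $|\tilde g(y)|\le c_1$ for some $|y|\le Y$. For small $\varepsilon$, Lemma \ref{large}(ii) applies at $(\varepsilon,\frac12+\varepsilon y)$ and gives $|V|\ge1$ at a point within distance $2D_1$. But \eqref{Vsmall} gives $|V|\le C\varepsilon^{1-H}$ at that point, a contradiction. \eop

\noindent\textbf{Remarks}:
\begin{itemize}
\item We have not tried to minimize the order $105$. We do not know whether a counterexample exists for $d=2$.
\item Theorem \ref{counter} shows that \eqref{dini} cannot be dropped from Theorem \ref{slow}. We do not claim that this condition is optimal, and we have not identified the best constants in Theorems \ref{main} and \ref{sharp}.
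\end{itemize}

\end{document}
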